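# A short proof of Kleprlík's theorem on changes of variables in BV

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleprlík proved that composition with a homeomorphism $f$ preserves functions of bounded variation if and only if $f\in BV_{\rm loc}$ and $|Df|(f^{-1}(A))\le K|A|$ for some $K$ and all Borel sets $A$. We give a short proof from textbook facts. Sufficiency comes from the Sobolev inequality applied to a cut-off function. Necessity comes from the closed graph theorem and a localized plane wave.

## 1. Introduction

Throughout, $\Omega_1,\Omega_2\subset\mathbb R^n$ are arbitrary open sets, $n\ge2$, and $n'=n/(n-1)$. We write $|A|$ for Lebesgue measure and $C$ for constants depending only on $n$. Vectors and matrices carry the Euclidean norm. The Banach space $BV(\Omega)$ has norm $\|u\|_1+|Du|(\Omega)$, and $C_0(\Omega)$ is the uniform closure of $C_c(\Omega)$.

**Theorem 1** (Kleprlík [K1, Theorem 1.1]). *Let $f:\Omega_1\to\Omega_2$ be a homeomorphism.*

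*(a) Suppose that $f\in BV_{\rm loc}(\Omega_1;\mathbb R^n)$ and*
$$|Df|(f^{-1}(A))\le K|A|\qquad\text{for all Borel sets }A\subset\Omega_2.\tag{1}$$
*Then for every $u\in BV(\Omega_2)$ we have $u\circ f\in BV(\Omega_1)$ and*
$$|D(u\circ f)|(\Omega_1)\le K\,|Du|(\Omega_2).\tag{2}$$

*(b) Suppose that $u\circ f\in BV(\Omega_1)$ for every $u\in C_0(\Omega_2)\cap BV(\Omega_2)$. Then $f\in BV_{\rm loc}(\Omega_1;\mathbb R^n)$, and (1) holds for some $K$.*

The assumption $n\ge2$ is implicit in [K1], whose proof uses the exponent $1/(n-1)$. It cannot be dropped. The map $f(x)=e^{-x}$ from $(0,\infty)$ onto $(0,1)$ satisfies (1) with $K=1$, but $u\circ f$ is not integrable for $u\equiv1$.

### Previous work

The invariance of $BV$ under bi-Lipschitz maps is classical [AFP, Theorem 3.16]. Composition operators on Sobolev spaces were characterized by Gol'dshtein, Gurov and Romanov [GGR] and by Vodop'yanov and Ukhlov [VU], among others. The proof of Theorem 1 in [K1] has two long parts.

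* **Sufficiency** rests on the Lusin $(N^{-1})$ property, which says that preimages of null sets are null. It is proved by the method of Koskela and Malý [KM]. This uses a weighted Hölder estimate, an $n$-capacity argument showing that fibres are null, a splitting lemma for atomless measures, a lower density bound, and differentiation of measures.
* **Necessity** is first proved assuming (2). To remove that assumption, an induction based on the splitting lemma produces infinitely many disjoint sets on which (1) fails with growing constants. Test functions on these sets are then folded repeatedly to reduce their supremum, and summed to give a counterexample.

The sequel [K2], on operators from $W^{1,p}$ to $BV$, quotes the same $(N^{-1})$ theorem and also folds and sums test functions on disjoint sets. Sboev [S] treats the problem on Carnot groups. I have not had access to the full text of [S], so the comparison here is with the Euclidean proofs in [K1, K2].

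### What is new

The contribution is a proof in which both long parts disappear.

* For sufficiency, we estimate $|f^{-1}(Q)|$ directly for a cube $Q$. The Sobolev inequality gives a bound linear in $|Q|$, which can be summed over cubes. This yields the $(N^{-1})$ property and the global $L^1$ bound at once.
* For necessity, we observe that (2) is never needed. An estimate with the extra terms $\|u\|_\infty+\|u\|_1$ is enough, because these terms vanish in the high-frequency limit. That weaker estimate follows immediately from the closed graph theorem.

The individual devices are known. Deducing $(N^{-1})$ from cut-off functions and a Sobolev-type inequality is an idea from the theory of composition operators on Sobolev spaces; see [VU]. Steps 1 and 3 below are the usual approximation argument, as in [K1]. Oscillating test functions also appear in [K1, Theorem 5.1], as sines and cosines. Using a complex exponential removes the case distinction and the selection of subsets made there.

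Section 2 contains the entire proof of Theorem 1. Section 3, which is not needed for it, shows that the method also gives the companion results of [K1] on perimeters and non-injective maps.

## 2. Proof of Theorem 1

We use the closed graph theorem and three textbook facts [EG, §§5.2.1, 5.2.2, 5.6.1].

* **Lower semicontinuity.** If $v_k\to v$ in $L^1(\Omega)$, then $|Dv|(\Omega)\le\liminf_k|Dv_k|(\Omega)$. In particular, $v\in BV(\Omega)$ if the right side is finite.
* **Approximation.** For $u\in BV(\Omega)$ there are $u_k\in C^\infty(\Omega)\cap BV(\Omega)$ with $u_k\to u$ in $L^1(\Omega)$ and $\|\nabla u_k\|_1\to|Du|(\Omega)$.
* **Sobolev inequality.** If $v\in BV(\mathbb R^n)$, then $\|v\|_{n'}\le C|Dv|(\mathbb R^n)$.

We also need the chain rule, which is elementary for continuous maps.

**Lemma.** *Let $f:\Omega_1\to\Omega_2$ be continuous and locally of bounded variation, and let $u\in C^1(\Omega_2)$ be real or complex. Then $u\circ f\in BV_{\rm loc}(\Omega_1)$ and*
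$$D(u\circ f)=\sum_{j=1}^n(\partial_ju\circ f)\,Df_j.\tag{3}$$

*Proof.* Fix an open set $G\Subset\Omega_1$. The mollifications $f^\varepsilon$ converge to $f$ uniformly on $G$, so for small $\varepsilon$ they map $G$ into a fixed compact subset of $\Omega_2$. Formula (3) holds on $G$ for $f^\varepsilon$. The functions $u\circ f^\varepsilon$ and $\partial_ju\circ f^\varepsilon$ converge uniformly on $G$. The gradients $\nabla f_j^\varepsilon$ are bounded in $L^1(G)$ and converge weakly* to $Df_j$. Hence (3) passes to the limit in distributions. ∎

### Proof of (a)

**Step 1: smooth functions.** Condition (1) says that $\int g\circ f\,d|Df|\le K\int g\,dy$ for every Borel function $g\ge0$ on $\Omega_2$. So for $u\in C^1(\Omega_2)$, formula (3) gives
$$|D(u\circ f)|(\Omega_1)\le\int_{\Omega_1}|\nabla u|\circ f\;d|Df|\le K\|\nabla u\|_1.\tag{4}$$

**Step 2: volumes.** For a cube $Q$ of side $r$, let $2Q$ be the concentric open cube of side $2r$. Translating and dilating a fixed cut-off function gives $\psi_Q\in C_c^\infty(2Q)$ with $\psi_Q=1$ on $Q$ and $\|\nabla\psi_Q\|_1=Cr^{n-1}$.

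Suppose $2Q\subset\Omega_2$. Since $f^{-1}$ is continuous, $\psi_Q\circ f$ has compact support in $\Omega_1$. Extend it by zero. The Sobolev inequality and (4) give
$$|f^{-1}(Q)|\le\|\psi_Q\circ f\|_{n'}^{n'}\le(CKr^{n-1})^{n'}=L|Q|,\qquad L:=(CK)^{n'}.$$

Every open set $U\subset\Omega_2$ is a disjoint union of half-open dyadic cubes $Q$ with $2Q\subset U$: take the maximal such cubes of side at most $1$. Summing over them and using outer regularity of Lebesgue measure, we obtain
$$|f^{-1}(A)|\le L|A|\qquad\text{for all Borel sets }A\subset\Omega_2.$$
In particular, preimages of null sets are null. Thus for $u\in L^1(\Omega_2)$ the composition $u\circ f$ is measurable, its class does not depend on the representative of $u$, and
$$\|u\circ f\|_1\le L\|u\|_1.\tag{5}$$

**Step 3: approximation.** Let $u\in BV(\Omega_2)$ and take smooth approximations $u_k$ as above. By (5), $u_k\circ f\to u\circ f$ in $L^1(\Omega_1)$. By lower semicontinuity and (4),
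$$|D(u\circ f)|(\Omega_1)\le K\lim_k\|\nabla u_k\|_1=K|Du|(\Omega_2).\qquad∎$$

### Proof of (b)

**Step 4: the closed graph.** Given an open set $G\Subset\Omega_1$ and an index $j$, choose $u\in C_c^\infty(\Omega_2)$ with $u(y)=y_j$ on $f(\overline G)$. Then $f_j=u\circ f$ on $G$. Hence $f\in BV_{\rm loc}$.

By taking real and imaginary parts, the hypothesis extends to complex functions. Let $X$ be the complex Banach space $C_0(\Omega_2)\cap BV(\Omega_2)$ with norm
$$\|u\|_X=\|u\|_\infty+\|u\|_1+|Du|(\Omega_2).$$
The linear map $u\mapsto u\circ f$ from $X$ to $BV(\Omega_1)$ has closed graph, because $u_k\to u$ in $X$ implies $u_k\circ f\to u\circ f$ uniformly. So there is $M<\infty$ such that
$$|D(u\circ f)|(\Omega_1)\le M\|u\|_X\qquad\text{for all }u\in C_c^\infty(\Omega_2;\mathbb C).\tag{6}$$

**Step 5: a plane wave.** Fix $j$ and $0\le\eta\in C_c^\infty(\Omega_2)$. For $m\in\mathbb N$ put
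$$u_m(y)=\tfrac1m\,e^{imy_j}\eta(y).$$
By direct differentiation and (3),
$$\nabla u_m=e^{imy_j}\Big(i\eta\,\mathbf e_j+\tfrac1m\nabla\eta\Big),\qquad D(u_m\circ f)=e^{imf_j}\Big(i(\eta\circ f)\,Df_j+\tfrac1mD(\eta\circ f)\Big).$$
The exponentials have modulus one. The first identity therefore gives $\|u_m\|_X\le\int\eta\,dy+\frac1m\|\eta\|_X$. The second, with (6) applied to $u_m$ and to $\eta$, gives
$$\int_{\Omega_1}\eta\circ f\;d|Df_j|\le|D(u_m\circ f)|(\Omega_1)+\tfrac1m|D(\eta\circ f)|(\Omega_1)\le M\int_{\Omega_2}\eta\,dy+\frac{2M}m\|\eta\|_X.$$
Let $m\to\infty$ and sum over $j$. Since $|Df|\le\sum_j|Df_j|$,
$$\int_{\Omega_1}\eta\circ f\;d|Df|\le nM\int_{\Omega_2}\eta\,dy.$$
Letting $\eta$ increase to the indicator function of an open set proves (1) for open sets, with $K=nM$. Outer regularity of Lebesgue measure extends it to Borel sets. ∎

This completes the proof of Theorem 1.

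## 3. The companion results

### Sets of finite perimeter

Write $P(E,\Omega)=|D\chi_E|(\Omega)$.

**Corollary** ([K1, Theorem 1.2]). *A homeomorphism $f:\Omega_1\to\Omega_2$ belongs to $BV_{\rm loc}$ and satisfies (1) for some $K$ if and only if there is $K'$ such that*
$$P(f^{-1}(E),\Omega_1)\le K'P(E,\Omega_2)\qquad\text{whenever }\chi_E\in BV(\Omega_2).$$

*Proof.* One direction is (2) with $u=\chi_E$. For the other, let $u\in C_c^\infty(\Omega_2)$ be real. We use the coarea formula
$$|Dv|(\Omega)=\int_{\mathbb R}P(\{v>t\},\Omega)\,dt,\qquad v\in L^1_{\rm loc}(\Omega)$$
[AFP, Theorem 3.40]. Apply the hypothesis to $\{u>t\}$ for a.e. $t>0$, and to its complement for a.e. $t<0$. Integrating in $t$ gives (2) for $u$. Hence $f\in BV_{\rm loc}$ as in Step 4, and (6) holds with $M=2K'$. Step 5 gives (1). ∎

### Non-injective maps

Let $f\in BV_{\rm loc}(\Omega_1;\mathbb R^n)$ have no jump part. We identify $f$ with its approximate limit, which exists $\mathcal H^{n-1}$-a.e., and hence $|Df|$-a.e. [AFP, §3.7].

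**Theorem 2** (cf. [K1, Theorems 4.1 and 5.1]).

*(a) Suppose that $f(x)\in\Omega_2$ for $\mathcal H^{n-1}$-a.e. $x$, that $f$ is not a.e. constant on any component of $\Omega_1$, and that (1) holds. Then the conclusion of Theorem 1(a) holds.*

*(b) If (2) holds for all real $u\in C_c^\infty(\Omega_2)$, extended by zero, then (1) holds with constant $2nK$.*

The constant for (b) in [K1] is $16nK$. The first hypothesis in (a) is the sense in which "$f$ maps into $\Omega_2$" has to be understood. Requiring it only Lebesgue-a.e. is not enough: take the identity on the unit ball $B$, with $\Omega_2=B\setminus\{y_1=0\}$ and $u=\chi_{\{y_1>0\}}$.

*Proof.* We first extend the chain rule. Let $V$ be an open set containing $f(x)$ for $\mathcal H^{n-1}$-a.e. $x$. We claim that (3) holds for $u\in C^1(V)$ whenever $u\circ f\in L^1_{\rm loc}$ and $\nabla u\circ f\in L^1_{\rm loc}(|Df|)$.

The slicing theorem [AFP, Theorems 3.107 and 3.108] says that on almost every line parallel to the $k$-th axis, $f$ is continuous and locally $BV$. It also says that $D_kf$ and $|D_kf|$ are the integrals, over these lines, of the one-dimensional derivative and its variation. On almost every such line, $f$ takes values in $V$. Apply the Lemma, whose proof works equally for a one-dimensional domain, on each line. Fubini's theorem then gives the claim.

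In particular, taking $V=\mathbb R^n$, formula (3) holds for all $u\in C_c^\infty(\Omega_2)$. So (b) follows from Step 5 with $M=2K$.

For (a), Step 1 gives (4) for $u\in C_c^\infty(\Omega_2)$. It suffices to prove (5). Indeed, (5) and (1) supply the integrability needed for (3) and (4) for all $u\in C^\infty(\Omega_2)\cap BV(\Omega_2)$, and Step 3 then applies unchanged.

To prove (5), we localize Step 2. On an open cube $R\Subset\Omega_1$ we have the Sobolev–Poincaré inequality $\|v-v_R\|_{L^{n'}(R)}\le C|Dv|(R)$, where $v_R$ is the mean of $v$ [AFP, Remark 3.50]. Since $v_R$ is at distance at least $1/2$ from $0$ or from $1$,
$$\min\big\{|R\cap\{v=1\}|,\ |R\cap\{v=0\}|\big\}\le C\,|Dv|(R)^{n'}.\tag{7}$$
Take $v=\psi_Q\circ f$ with $2Q\subset\Omega_2$. By (4), $|Dv|(\Omega_1)^{n'}\le CK^{n'}|Q|$.

Call $R$ *good* if $f$ is not a.e. constant on $R$. In that case there are two balls, a positive distance apart, whose preimages both meet $R$ in positive measure. Every sufficiently small cube $2Q$ misses one of these balls, so $|R\cap\{v=0\}|\ge\delta_R>0$. The right side of (7) tends to zero with $|Q|$. Hence, for all $Q$ below a size depending on $R$,
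$$|R\cap f^{-1}(Q)|\le C\,|Dv|(R)^{n'}.$$

Let $W$ be a finite union of disjoint good cubes. Summing over them and using $\sum a_k^{n'}\le(\sum a_k)^{n'}$ gives $|W\cap f^{-1}(Q)|\le CK^{n'}|Q|$ for all sufficiently small $Q$. Decomposing open sets into such cubes as in Step 2, we obtain
$$|W\cap f^{-1}(A)|\le CK^{n'}|A|\qquad\text{for all Borel sets }A\subset\Omega_2.\tag{8}$$

Taking $A$ to be a point shows that a good cube cannot meet an open set on which $f$ is a.e. constant. So the open set where $f$ is locally a.e. constant is also closed in $\Omega_1$. It is therefore a union of components, on each of which $f$ is a.e. constant, and by hypothesis it is empty. Thus every cube is good. Letting $W$ exhaust $\Omega_1$ up to a null set in (8) proves (5). ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

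[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[GGR] V. Gol'dshtein, L. Gurov, A. Romanov, Homeomorphisms that induce monomorphisms of Sobolev spaces, *Israel J. Math.* 91 (1995), 31–60.

[K1] L. Kleprlík, Composition operator for functions of bounded variation, arXiv:2001.01657 (2020).

[K2] L. Kleprlík, Composition operator into the space of function of bounded variation, arXiv:2001.03459 (2020).

[KM] P. Koskela, J. Malý, Mappings of finite distortion: the zero set of the Jacobian, *J. Eur. Math. Soc.* 5 (2003), 95–105.

[S] D. A. Sboev, $BV$-spaces and the bounded composition operators of $BV$-functions on Carnot groups, *Siberian Math. J.* 64 (2023), 1420–1438.

[VU] S. K. Vodop'yanov, A. D. Ukhlov, Superposition operators in Sobolev spaces, *Russian Math. (Iz. VUZ)* 46 (2002), no. 10, 9–31.
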